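\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\grcong}{\cong_{gr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\M}{{\rm M}}
\newcommand{\RCFM}{{\rm RCFM}}
\newcommand{\Mult}{\mathcal{M}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\HOM}{\operatorname{HOM}}
\newcommand{\END}{\operatorname{END}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Morita equivalence and stable isomorphism for graded rings without identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abrams, Ruiz, and Tomforde described, by means of categories, corners, and bimodules, when two unital rings graded by an abelian group have graded isomorphic infinite matrix rings. We prove their theorem for all grading groups and all rings with a locally finite partition of unity. Among classes of $s$-unital rings closed under full corners of infinite matrix rings, this is the largest for which the theorem holds. Local units do not suffice: every nonzero equivalence class splits into a proper class of stable isomorphism types. We also give a modified theorem for all $s$-unital rings and a criterion for stable isomorphism of all idempotent rings. Finally, we extend the theorem to matrix gradings with arbitrary sets of shifts, and determine all implications among the resulting equivalence relations.
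\end{abstract}

\maketitle

\section{Introduction}

Morita equivalence of unital rings $A$ and $B$ can be expressed through module categories, through full corners of matrix rings, or through bimodules. By a theorem of Stephenson \cite{Stephenson}, it also amounts to an isomorphism $\M_\infty(A)\cong \M_\infty(B)$ between rings of countably infinite matrices with finitely many nonzero entries. Abrams, Ruiz, and Tomforde \cite[Theorem 4.7]{ART} found the graded form of this four-way equivalence, for unital rings graded by an abelian group. In this article we determine how far their theorem extends.

Let $\Gamma$ be any group, with identity $\ep$, and let $\kappa$ be an infinite cardinal. We write $\M_\kappa(A)$ for the ring of $\kappa\times\kappa$ matrices over $A$ with finitely many nonzero entries, graded entrywise. Two rings are \emph{(graded) stably isomorphic} if these matrix rings are (graded) isomorphic for some $\kappa$. A \emph{partition of unity} in $A$ is a family $(a_i)$ of elements of $A$ such that, for every $a\in A$,
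\[
a_ia=0=aa_i \ \text{ for all but finitely many } i, \qquad \sum_i a_ia=a=\sum_i aa_i .
\]
The $a_i$ need not be idempotent or homogeneous, and they need not commute.

\smallskip
\noindent{\bf The Homogeneously Graded Morita Theorem without identity} (see Theorem~\ref{main}). Let $A$ and $B$ be $\Gamma$-graded rings, each having a partition of unity with at most $\kappa$ members. The following are equivalent.
\begin{itemize}
\item[(HG1)] Some graded equivalence between the categories of graded modules over $A$ and $B$ is compatible with an equivalence between the module categories of $A_\ep$ and $B_\ep$.
\item[(HG2)] $A\grcong e\M_\kappa(B)e$ for some full, row- and column-finite, idempotent matrix $e$ over $B_\ep$.
\item[(HG3)] Some graded Morita context between $A$ and $B$ is surjective in degree $\ep$.
\item[(HG4)] $\M_\kappa(A)\grcong \M_\kappa(B)$.
\end{itemize}

One would like the same statement, with $\kappa$ large, for all rings with local units, or even for all \emph{$s$-unital} rings (those with $a\in Aa\cap aA$ for every $a$). That statement is false, and we describe exactly what can be kept.

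\smallskip
\noindent{\bf The range of the theorem.}
\begin{itemize}
\item[(R1)] The hypothesis is necessary. Condition (HG2) forces $A$ to have a partition of unity with at most $\kappa$ members, and (HG4) transfers this property between $A$ and $B$. The rings with a partition of unity form the largest class of $s$-unital rings, closed under the corners in (HG2), on which (HG1) implies graded stable isomorphism (Corollary~\ref{largest}).
\item[(R2)] For every nonzero $s$-unital graded ring $B$ and every uncountable regular cardinal $\lambda$, there are $2^\lambda$ rings equivalent to $B$ in the sense of (HG1), no two of which are stably isomorphic. They have local units if $B$ is unital (Theorem~\ref{many}).
\item[(R3)] For all $s$-unital rings, (HG1) and (HG3) are equivalent to each other and to (HG4) for full corners (Corollary~\ref{allsunital}). For all idempotent rings, (HG4) is equivalent to the existence of a Morita context with two \emph{frames} (Theorem~\ref{stab}).
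\end{itemize}

In the last section we grade matrices using shifts from a nonempty set $S\subseteq\Gamma$, each repeated $\kappa$ times. Theorem~\ref{shifted} characterizes graded isomorphism of such matrix rings by categories and by bimodules. Each $S$ gives an equivalence relation $\approx_S$, with $S=\{\ep\}$ giving (HG1) and $S=\Gamma$ giving ordinary graded equivalence. Already for unital rings, $\approx_S$ implies $\approx_T$ if and only if $T$ is a union of left translates of $S$ (Theorem~\ref{hierarchy}).

\smallskip
Several comments will place these results among earlier work.

First, in the ungraded setting Stephenson's theorem was extended to $\sigma$-unital rings by Ara \cite[Theorem 2.1]{Ara}, and to rings with orthogonal local units by Dokuchaev, Exel, and Sim\'on \cite[Section 8]{DES}. Both kinds of rings have partitions of unity. Earlier, Abrams, \'Anh, and M\'arki \cite{AAM} treated rings with local units under a topological projectivity condition. Their condition plays the role of ours, and we claim no novelty for stable isomorphism of ungraded rings with local units.

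Second, the closest graded result is due to Abadie, Dokuchaev, and Exel \cite{ADE}. They derive (HG4) from their notion of strong graded equivalence, for algebras that have orthogonal local units and satisfy $A_g=A_gA_{g^{-1}}A_g$ for all $g$. We need neither idempotents nor any condition on the grading. The passage between graded equivalences and graded Morita contexts is due to Haefner \cite{Haefner} for rings with local units and to Dokuchaev and Sim\'on \cite{DS} for idempotent rings. Theorem~\ref{categorical} uses the usual construction while keeping track of degrees.

Third, the analytic model is the theorem of Brown, Green, and Rieffel \cite{BGR}, who also showed that their countability hypothesis cannot be dropped. Quigg, Ruiz, and Sims \cite{QRS} recently proved graded $C^*$-algebraic versions. These correspond to $S=\{\ep\}$ for $\sigma$-unital algebras, and to $S=\Gamma$ for unital algebras and countable groups. Our reduction of the shifted theorem to the unshifted one follows the same idea as theirs.

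Fourth, our isomorphisms come from the Eilenberg swindle, in place of the intertwining argument of \cite{ART}. Our frames are algebraic analogues of the multiplier frames of Raeburn and Thompson \cite{RT}. The use of ladders and stationary sets in (R2) is borrowed from the theory of almost free modules \cite{EM}.

Finally, the infinite matrix condition (GM4) of \cite[Theorems 5.2 and 5.3]{ART} turns out to be strictly stronger than graded equivalence (Example~\ref{gmfour}). Corollary~\ref{GM} supplies a replacement. This does not affect the main theorem of \cite{ART}.

\section{The Algebraic Stabilization Theorem for idempotent rings}

This section characterizes (HG4) for all idempotent graded rings, and then verifies the criterion in the presence of partitions of unity.

Rings are associative, ``graded'' means $\Gamma$-graded, and $\kappa$ always denotes an infinite cardinal. For sets $U$ and $V$, we write $UV$ for the additive group generated by the products $uv$. A ring $A$ is \emph{idempotent} if $A^2=A$. We write $\RCFM_I(A)$ for the ring of $I\times I$ matrices with finitely many nonzero entries in each row and each column, and $aE_{ij}$ for the matrix with $a$ in position $(i,j)$ and zeros elsewhere. ``Almost all'' means all but finitely many.

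\begin{definition}
The \emph{width} $w(A)$ of a ring $A$ is the least infinite cardinal $\kappa$ such that $A$ has a partition of unity with at most $\kappa$ members. If $A$ has no partition of unity we put $w(A)=\infty$, which exceeds every cardinal.
\end{definition}

\begin{example}
If $A=\bigoplus_{i,j}e_iAe_j$ for orthogonal idempotents $e_i$, then $(e_i)$ is a partition of unity. This covers unital rings and Leavitt path algebras of arbitrary graphs. If $A$ is $\sigma$-unital, so that $A=\bigcup_{n\geq1} u_nAu_n$ with $u_{n+1}u_n=u_n=u_nu_{n+1}$, then $(u_n-u_{n-1})_{n\geq 1}$ is a partition of unity, where $u_0=0$. The compactly supported continuous real functions on an uncountable disjoint union of lines form a ring with a partition of unity that is not $\sigma$-unital and has no nonzero idempotents. Every ring with a partition of unity is $s$-unital.
\end{example}

\begin{lemma}\label{basic}
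Let $A$ be a graded ring.
\begin{enumerate}
\item The degree $\ep$ components of a partition of unity form a partition of unity.
\item If $0<|I|\leq\kappa$, then $w(\M_I(A))\leq\kappa$ if and only if $w(A)\leq\kappa$.
\item If $e\in\RCFM_\kappa(A)$ is idempotent, then $w(e\M_\kappa(A)e)\leq\kappa$.
\item If $A$ is $s$-unital, then every finite subset of $A$ has a two-sided unit in $A_\ep$. Hence every finite subset of a module $M$ with $MA=M$ (or $AM=M$) is fixed by an element of $A_\ep$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to test the defining equations on homogeneous $a$. In each equation, take the component of degree $\deg a$.

(2) If $(a_j)$ is a partition of unity in $A$, then $(a_jE_{ii})_{i,j}$ is one in $\M_I(A)$. Conversely, fix $i\in I$. Testing a partition of unity in $\M_I(A)$ on the matrices $aE_{ii}$ shows that its $(i,i)$ entries form a partition of unity in $A$.

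(3) Let $a_k=(e_{ik}e_{kj})_{i,j}$. This matrix has finitely many nonzero entries, and $ea_k=a_k=a_ke$. For $z\in e\M_\kappa(A)e$ we have $a_kz=(e_{ik}z_{kj})_{i,j}$ and $za_k=(z_{ik}e_{kj})_{i,j}$. These vanish for almost all $k$, and their sums are $ez=z$ and $ze=z$.

(4) We may assume the finite set consists of homogeneous elements. By Tominaga's theorem \cite{Tominaga}, a finite subset of an $s$-unital ring has a common left unit $u$ and a common right unit $v$. Then $u+v-vu$ is a two-sided unit for the set, and so is its degree $\ep$ component. For modules, write each element as $\sum m_ja_j$ and take a unit for the $a_j$.
\end{proof}

\begin{definition}
A \emph{graded Morita context} $(A,B,X,Y)$ consists of graded rings $A,B$, graded bimodules ${}_AX_B$ and ${}_BY_A$, and products $X\times Y\to A$ and $Y\times X\to B$ that make
\[
L=\begin{pmatrix}A&X\\ Y&B\end{pmatrix}
\]
a ring, graded entrywise. We require $XY=A$, $YX=B$, $AX=X=XB$, and $BY=Y=YA$. The context is \emph{homogeneous} if $X_\ep Y_\ep=A_\ep$ and $Y_\ep X_\ep=B_\ep$.
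\end{definition}

A \emph{multiplier} $u$ of a ring $R$ is a pair of additive maps $z\mapsto uz$ and $z\mapsto zu$ with $u(zz')=(uz)z'$, $(zz')u=z(z'u)$, and $(zu)z'=z(uz')$. For graded $R$, let $\Mult(R)$ be the unital ring of degree-preserving multipliers. Each element of $R_\ep$ acts as such a multiplier. If $R$ is idempotent, then $(uz)v=u(zv)$ for all multipliers $u,v$, as one sees by taking $z$ to be a product. The ring $L$ of a context is idempotent, and the matrices $p=\operatorname{diag}(1,0)$ and $q=\operatorname{diag}(0,1)$ define idempotents of $\Mult(L)$.

\begin{definition}
A \emph{$\kappa$-frame for $p$} consists of multipliers $x_i\in p\Mult(L)q$ and $y_i\in q\Mult(L)p$, for $i\in\kappa$, such that for every $z\in L$,
\begin{equation}\label{frame}
y_iz=0=zx_i \ \text{ for almost all } i,\qquad \sum_i x_iy_iz=pz,\qquad \sum_i zx_iy_i=zp .
\end{equation}
A $\kappa$-frame for $q$ is defined by interchanging $p$ and $q$.
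\end{definition}

\begin{theorem}\label{stab}
Let $A$ and $B$ be idempotent graded rings. Then $\M_\kappa(A)\grcong\M_\kappa(B)$ if and only if there is a graded Morita context $(A,B,X,Y)$ in which both $p$ and $q$ have $\kappa$-frames.
\end{theorem}

The two frames will show that, after passing to $\M_\kappa(L)$, each of $p$ and $q$ is equivalent to a summand of the other. The following form of the Eilenberg swindle then applies.

Let $U$ be a unital ring. For idempotents $e\in\RCFM_I(U)$ and $f\in\RCFM_J(U)$, write $e\sim f$ if $e=uv$ and $f=vu$ for some row- and column-finite matrices $u,v$ of the appropriate shapes. Replacing $u,v$ by $euf,fve$, we may assume $u=euf$ and $v=fve$. This is an equivalence relation, and it respects reindexing and arbitrary block diagonal sums. Let $e^\infty=e\oplus e\oplus\cdots$.

\begin{lemma}\label{swindle}
Let $P,Q\in U$ be idempotents. Suppose $P=xy$ and $Q=y'x'$, where $x,x'\in PUQ$ and $y,y'\in QUP$. Then $P^\infty\sim Q^\infty$.
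\end{lemma}

\begin{proof}
The element $P'=Q-yx$ is idempotent, and $xP'=0=P'y$. The row $u=(y\ \ P')$ and the column $v=(x\ \ P')^t$ satisfy $uv=Q$ and $vu=P\oplus P'$. Hence
\[
Q^\infty\sim P^\infty\oplus (P')^\infty\sim P^\infty\oplus P^\infty\oplus (P')^\infty\sim P^\infty\oplus Q^\infty .
\]
By symmetry, $P^\infty\sim P^\infty\oplus Q^\infty$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
Suppose such a context is given. Put $R=\M_\kappa(L)$ and $U=\Mult(R)$, and let $P,Q\in U$ act entrywise by $p,q$. Let $(x_i,y_i)$ be a $\kappa$-frame for $p$, and choose an injection $\theta\colon\kappa\times\kappa\to\kappa$. Define $\kappa\times\kappa$ matrices $x,y$ over $\Mult(L)$ by
\[
x_{\alpha,\theta(\alpha,i)}=x_i,\qquad y_{\theta(\alpha,i),\alpha}=y_i\qquad(\alpha,i\in\kappa),
\]
all other entries being zero. Let $z\in R$. Each column of $x$ and each row of $y$ has at most one nonzero entry, so $xz,zy\in R$. The first condition in \eqref{frame} gives $zx,yz\in R$. Thus $x$ and $y$ define elements of $PUQ$ and $QUP$. Moreover,
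\[
(x(yz))_{\alpha\beta}=\sum_i x_iy_iz_{\alpha\beta}=pz_{\alpha\beta},\qquad ((zx)y)_{\alpha\beta}=\sum_i z_{\alpha\beta}x_iy_i=z_{\alpha\beta}p,
\]
so $xy=P$ in $U$. The frame for $q$ gives $Q=y'x'$ in the same way.

By Lemma~\ref{swindle} there are $u,v\in\RCFM_\NN(U)$ with $uv=P^\infty$, $vu=Q^\infty$, $u=P^\infty uQ^\infty$, and $v=Q^\infty vP^\infty$. They act as degree-preserving multipliers of $\M_\NN(R)$. The map $z\mapsto vzu$ is therefore a graded isomorphism
\[
\M_\NN(\M_\kappa(A))=P^\infty\M_\NN(R)P^\infty\longrightarrow Q^\infty\M_\NN(R)Q^\infty=\M_\NN(\M_\kappa(B)),
\]
with inverse $z\mapsto uzv$. Since $|\NN\times\kappa|=\kappa$, we obtain $\M_\kappa(A)\grcong\M_\kappa(B)$.

Conversely, use a graded isomorphism to regard $\M_\kappa(A)$ and $\M_\kappa(B)$ as one ring $R$. The two systems of matrix units give multipliers $E_{ij},F_{ij}\in\Mult(R)$. Put $E=E_{00}$ and $F=F_{00}$. Since $A$ and $B$ are idempotent, $RER=R=RFR$. So $(ERE,FRF,ERF,FRE)$ is a graded Morita context between $A$ and $B$. For $r\in R$ we have $F_{0i}r=0=rF_{i0}$ for almost all $i$, and $\sum_iF_{ii}r=r=\sum_i rF_{ii}$. It follows that
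\[
x_i=\begin{pmatrix}0&EF_{i0}\\0&0\end{pmatrix},\qquad y_i=\begin{pmatrix}0&0\\F_{0i}E&0\end{pmatrix}
\]
form a $\kappa$-frame for $p$. Interchanging the two systems gives one for $q$.
\end{proof}

To obtain a frame from a partition of unity, we factor each member through $X$ and $Y$. An arbitrary factorization may violate the finiteness condition in \eqref{frame}, so the factors must be cut down.

\begin{lemma}\label{makeframe}
If $(A,B,X,Y)$ is a homogeneous context and $w(A)\leq\kappa$, then $p$ has a $\kappa$-frame with all $x_k\in X_\ep$ and all $y_k\in Y_\ep$. If $A$ is unital, almost all its members can be taken to be zero.
\end{lemma}

\begin{proof}
Choose a partition of unity $(a_i)_{i\in I}$ for $A$ with $a_i\in A_\ep$ and $|I|\leq\kappa$, taking $I$ to be a singleton if $A$ is unital. Since $pL=AL$ and $Lp=LA$, every $z\in L$ satisfies
\[
a_iz=0=za_i\ \text{ for almost all } i,\qquad \sum_ia_iz=pz,\qquad\sum_i za_i=zp.
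\]
For $j\in I$, let $I_j$ be the finite set of all $i$ with $a_ia_j\neq0$ or $a_ja_i\neq0$, and put $u_j=\sum_{i\in I_j}a_i$. Then $u_ja_j=a_j=a_ju_j$. Since $i\in I_j$ if and only if $j\in I_i$, each $i$ lies in only finitely many $I_j$. Hence, for each $z\in L$, we have $u_jz=0=zu_j$ for almost all $j$.

Write $a_j=\sum_{l=1}^{n_j}x'_{jl}y'_{jl}$ with $x'_{jl}\in X_\ep$ and $y'_{jl}\in Y_\ep$, and set
\[
x_{jl}=u_jx'_{jl},\qquad y_{jl}=y'_{jl}u_j .
\]
Then $\sum_l x_{jl}y_{jl}=u_ja_ju_j=a_j$, and $y_{jl}z=0=zx_{jl}$ for almost all $(j,l)$. So \eqref{frame} holds. After adding zeros, we may index the family by $\kappa$.
\end{proof}

\section{Graded equivalences and degrees of generators}

We now relate Morita contexts to module categories. All rings in this section are $s$-unital.

Let $\Mod A$ be the category of right modules $M$ with $MA=M$. Let $\Gr A$ be the category of graded such modules, with degree-preserving maps. The suspension $M(g)$ is given by $M(g)_h=M_{gh}$. A \emph{graded equivalence} is an equivalence $\Gr A\to\Gr B$ that commutes with all suspension functors. For a nonempty set $S\subseteq\Gamma$, we say that $M$ is \emph{generated in degrees $S$} if $M=\sum_{s\in S}M_sA$. Since $A=A_\ep A$, this holds exactly when $M$ is a quotient of a direct sum of modules $A(s^{-1})$ with $s\in S$.

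\begin{definition}
Let $S,T\subseteq\Gamma$ be nonempty. A graded equivalence $F\colon\Gr A\to\Gr B$ has \emph{type $(S,T)$} if $M$ is generated in degrees $S$ exactly when $F(M)$ is generated in degrees $T$. A graded Morita context $(A,B,X,Y)$ has \emph{type $(S,T)$} if
\begin{equation}\label{type}
A_\ep=\sum_{t\in T}X_{s^{-1}t}Y_{t^{-1}s}\ \text{ for each } s\in S,\qquad
B_\ep=\sum_{s\in S}Y_{t^{-1}s}X_{s^{-1}t}\ \text{ for each } t\in T.
\end{equation}
\end{definition}

Every graded equivalence and every graded context has type $(\Gamma,\Gamma)$. The contexts of type $(\{\ep\},\{\ep\})$ are the homogeneous ones.

\begin{lemma}\label{tensor}
Let $(A,B,X,Y)$ be a graded Morita context. Then $-\otimes_AX$ and $-\otimes_BY$ are mutually quasi-inverse graded equivalences, and $A\otimes_AX\grcong X$. If the context is homogeneous, then $X_\ep\otimes_{B_\ep}B\grcong X$ as $A_\ep$-$B$-bimodules.
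\end{lemma}

\begin{proof}
All isomorphisms are given by multiplication. The surjection $M\otimes_AA\to M$ is injective because $\sum m_i\otimes a_i=(\sum m_ia_i)\otimes u$ when $u$ is a unit for the $a_i$. The same argument applies to $A\otimes_AX\to X$.

Given finitely many $x_i\in X$, choose $u\in A_\ep$ fixing them, and write $u=\sum_j x'_jy'_j$. In $X\otimes_BY$ we have
\[
\sum_i x_i\otimes y_i=\sum_{i,j}x'_j(y'_jx_i)\otimes y_i=\sum_j x'_j\otimes y'_j\Big(\sum_i x_iy_i\Big).
\]
So the surjection $X\otimes_BY\to A$ is injective. Likewise $Y\otimes_AX\grcong B$. Tensor functors commute with suspensions, and the first assertion follows.

In the homogeneous case $X=A_\ep X=X_\ep Y_\ep X\subseteq X_\ep B$, so $X_\ep\otimes_{B_\ep}B\to X$ is onto. Injectivity follows from the displayed computation, with $x_i,x'_j,y'_j$ of degree $\ep$ and with the $y_i$ replaced by elements of $B$.
\end{proof}

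\begin{theorem}\label{categorical}
There is a graded equivalence $\Gr A\to\Gr B$ of type $(S,T)$ if and only if there is a graded Morita context $(A,B,X,Y)$ of type $(S,T)$.
\end{theorem}

\begin{proof}
Suppose the context is given. For each $s\in S$, \eqref{type} gives $X=A_\ep X\subseteq\sum_{t\in T}X_{s^{-1}t}B$. So the tensors $m\otimes x$ with $m\in M_s$ lie in $\sum_{t\in T}(M\otimes_AX)_tB$. Thus $-\otimes_AX$ takes modules generated in degrees $S$ to modules generated in degrees $T$. Its quasi-inverse $-\otimes_BY$ does the reverse, so $-\otimes_AX$ has type $(S,T)$.

Conversely, let $F$ have type $(S,T)$, and put $X=F(A)$. Write $\HOM(M,N)_g$ for the group of module maps $f$ with $f(M_h)\subseteq N_{gh}$ for all $h$, and $\HOM(M,N)$ for the direct sum of these groups. Since $F$ commutes with suspensions, it induces an isomorphism of graded rings from $\END(A)=\HOM(A,A)$ onto $\END(X)$. Left multiplication embeds $A$ in $\END(A)$ as a graded left ideal. We may therefore regard $A$ as a graded left ideal of $\END(X)$, which makes $X$ a graded $A$-$B$-bimodule.

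For a set $Z$ of homogeneous elements of $A$, we have
\begin{equation}\label{epi}
ZA=A\quad\Longleftrightarrow\quad ZX=X.
\end{equation}
Indeed, the left side says that the map $\bigoplus_{z\in Z}A((\deg z)^{-1})\to A$ given by left multiplications is an epimorphism. The right side says the same of its image under $F$. In particular, $A_\ep X=X$.

Let $H=\HOM(X,B)$, a graded $B$-$A$-bimodule, and let $Y=BHA$. Then $BY=Y=YA$. For $x\in X$ and $y\in Y$, let $yx=y(x)\in B$, and let $xy$ be the endomorphism $x'\mapsto x\,y(x')$. The latter lies in $\END(X)A=A$. If we view $x$ as the map $b\mapsto xb$, all these products are compositions of maps, so they are associative and graded.

Fix $t\in T$. The module $B(t^{-1})$ is generated in degree $t$, so it is isomorphic to $F(M)$ for some $M$ generated in degrees $S$. It is thus a quotient of a direct sum of modules $X(s^{-1})$ with $s\in S$. The morphisms $X(s^{-1})\to B(t^{-1})$ are the elements of $H_{t^{-1}s}$. Using $B=B_\ep B$ and $X=A_\ep X$, we get
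\[
B=\sum_{s\in S}B_\ep H_{t^{-1}s}A_\ep X\subseteq\sum_{s\in S}Y_{t^{-1}s}X .
\]
So $YX=B$, and taking degree $\ep$ components gives the second identity in \eqref{type}. Now $(XY)X=XB=X$, so \eqref{epi} yields $XY=(XY)A=A$.

Finally, fix $s\in S$. Since $X(s^{-1})=F(A(s^{-1}))$ is generated in degrees $T$, we have $X=\sum_{t\in T}X_{s^{-1}t}B$. Hence $A=XY=\sum_{t\in T}X_{s^{-1}t}Y$, which gives the first identity in \eqref{type}.
\end{proof}

\begin{definition}[cf. {\cite[Definition 3.1]{ART}}]
The rings $A$ and $B$ are \emph{homogeneously graded equivalent} if there are a graded equivalence $F\colon\Gr A\to\Gr B$ and an equivalence $\eta\colon\Mod A_\ep\to\Mod B_\ep$ with $F(N\otimes_{A_\ep}A)\grcong\eta(N)\otimes_{B_\ep}B$ for all $N\in\Mod A_\ep$.
\end{definition}

\begin{corollary}\label{hge}
The following are equivalent.
\begin{enumerate}
\item $A$ and $B$ are homogeneously graded equivalent.
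\item There is a graded equivalence $\Gr A\to\Gr B$ of type $(\{\ep\},\{\ep\})$.
\item There is a homogeneous Morita context between $A$ and $B$.
\end{enumerate}
\end{corollary}

\begin{proof}
A module is generated in degree $\ep$ exactly when it is a quotient of an induced module $N\otimes_{A_\ep}A$. Under (1), $F$ matches the induced modules over $A$ and $B$ up to isomorphism, because $\eta$ is essentially surjective. This gives (2), and Theorem~\ref{categorical} then gives (3).

Assume (3). By Lemma~\ref{basic}(4), $(A_\ep,B_\ep,X_\ep,Y_\ep)$ is a Morita context of $s$-unital rings. Lemma~\ref{tensor}, applied both to $\Gamma$ and to the trivial group, shows that $F=-\otimes_AX$ and $\eta=-\otimes_{A_\ep}X_\ep$ are equivalences, and that
\[
F(N\otimes_{A_\ep}A)\grcong N\otimes_{A_\ep}X\grcong N\otimes_{A_\ep}X_\ep\otimes_{B_\ep}B=\eta(N)\otimes_{B_\ep}B .\qedhere
\]
\end{proof}

Condition (2) is transitive and condition (3) is symmetric, so homogeneously graded equivalence is an equivalence relation.

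For a nonempty set $I$ and a map $\delta\colon I\to\Gamma$, let $\M_I(A)[\delta]$ be $\M_I(A)$ graded by $\deg(aE_{ij})=\delta_i(\deg a)\delta_j^{-1}$. For abelian $\Gamma$ this agrees with \cite[Definition 4.1]{ART}. The constant map $\delta=\ep$ gives the entrywise grading.

\begin{lemma}\label{rowcol}
If $S$ is the image of $\delta$, then there is a graded Morita context of type $(\{\ep\},S)$ between $\M_I(A)[\delta]$ and $A$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the finitely supported columns and rows over $A$. Give an entry $a$ in place $i$ the degree $\delta_i\deg a$ in a column, and $(\deg a)\delta_i^{-1}$ in a row. Matrix multiplication yields a graded context. Suppose $aE_{ij}$ has degree $\ep$, and choose $u\in A_\ep$ with $ua=a$. Then $aE_{ij}$ is the product of the column with $u$ in place $i$ and the row with $a$ in place $j$, and these have degrees $\delta_i$ and $\delta_i^{-1}$. Also, $A_\ep=A_\ep A_\ep\subseteq Y_{\delta_i^{-1}}X_{\delta_i}$ for each $i$.
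\end{proof}

\section{The Homogeneously Graded Morita Theorem without identity}

We can now prove the main result. We state it for all $s$-unital rings, so that the role of the width is visible.

\begin{definition}
An idempotent $e\in\RCFM_\kappa(B_\ep)$ is \emph{full} if its entries generate $B_\ep$ as an ideal. We then call the graded ring $e\M_\kappa(B)e$ a \emph{full corner over $B$}.
\end{definition}

\begin{theorem}\label{main}
Let $\Gamma$ be a group, let $A$ and $B$ be $s$-unital $\Gamma$-graded rings, and let $\kappa$ be an infinite cardinal. Consider these statements.
\begin{itemize}
\item[(HG1)] $A$ and $B$ are homogeneously graded equivalent.
\item[(HG2)] $A\grcong e\M_\kappa(B)e$ for some full idempotent $e\in\RCFM_\kappa(B_\ep)$.
\item[(HG3)] There is a homogeneous Morita context between $A$ and $B$.
\item[(HG4)] $\M_\kappa(A)\grcong\M_\kappa(B)$.
\end{itemize}
Then:
\begin{itemize}
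\item[(a)] {\rm(HG1)} and {\rm(HG3)} are equivalent, and both follow from {\rm(HG4)}.
\item[(b)] {\rm(HG2)} holds if and only if {\rm(HG1)} holds and $w(A)\leq\kappa$.
\item[(c)] If $w(A)\leq\kappa$, then {\rm(HG4)} holds if and only if {\rm(HG1)} holds and $w(B)\leq\kappa$.
\end{itemize}
In particular, all four statements are equivalent when $w(A),w(B)\leq\kappa$. If $A$ is unital, the matrix $e$ in {\rm(HG2)} can be taken to be finite.
\end{theorem}

\begin{proof}
(a) The equivalence is Corollary~\ref{hge}. By Lemma~\ref{rowcol}, $A$ and $B$ are homogeneously graded equivalent to $\M_\kappa(A)$ and $\M_\kappa(B)$, respectively. So (HG4) implies (HG1).

(b) Assume (HG2), and identify $A$ with $e\M_\kappa(B)e$. Then $w(A)\leq\kappa$ by Lemma~\ref{basic}(3). Let $C$ and $C'$ be the finitely supported columns and rows over $B$, and put $X=eC$ and $Y=C'e$. Since $B$ and $B_\ep$ are idempotent, $XY=A$ and $X_\ep Y_\ep=A_\ep$. Fullness gives $Y_\ep X_\ep=\sum_{k,l}B_\ep e_{kl}B_\ep=B_\ep$, whence $YX=B$. Also $AX=XYX=XB=X$ and $YA=BY=Y$. Thus (HG3) holds.

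Conversely, assume (HG3) and $w(A)\leq\kappa$. Take a frame $x_k\in X_\ep$, $y_k\in Y_\ep$ from Lemma~\ref{makeframe}, and set
\[
e=(y_kx_l)_{k,l},\qquad \varphi(a)=(y_kax_l)_{k,l},\qquad \psi(b)=\sum_{k,l}x_kb_{kl}y_l
\]
for $a\in A$ and $b\in\M_\kappa(B)$. The finiteness condition in \eqref{frame}, applied to $z=x_l$, $z=y_k$, and $z=a$, shows that $e\in\RCFM_\kappa(B_\ep)$ and $\varphi(a)\in\M_\kappa(B)$. The remaining conditions give
\[
e^2=e,\qquad \varphi(a)\varphi(a')=\varphi(aa'),\qquad\psi\varphi(a)=a,\qquad\varphi\psi(b)=ebe .
\]
So $\varphi$ is a graded isomorphism onto $e\M_\kappa(B)e$. For $x\in X_\ep$ and $y\in Y_\ep$ we have $yx=\sum_{k,l}(yx_k)e_{kl}(y_lx)$, so $e$ is full. If $A$ is unital, the frame has finitely many nonzero members, and $e$ is finite.

(c) If (HG4) holds, then (HG1) holds by (a), and $w(B)\leq\kappa$ by Lemma~\ref{basic}(2). Conversely, assume (HG1) and $w(B)\leq\kappa$, and take a homogeneous context. By Lemma~\ref{makeframe}, both $p$ and $q$ have $\kappa$-frames. Theorem~\ref{stab} gives (HG4).
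\end{proof}

For unital rings, abelian $\Gamma$, and $\kappa=\aleph_0$, this recovers the equivalence of (HG1)--(HG4) in \cite{ART}. To reach rings without partitions of unity, we show that full corners always exist, even when the ring has no nonzero idempotents.

\begin{proposition}\label{corners}
If $B$ is an $s$-unital graded ring and $\kappa\geq|B_\ep|$, then $\RCFM_\kappa(B_\ep)$ contains a full idempotent.
\end{proposition}

\begin{proof}
Fix $c\in B_\ep$. Put $u_n=0$ for $n\leq0$ and $u_1=c$. For $n\geq1$, choose a two-sided unit $u_{n+1}\in B_\ep$ for $u_1,\dots,u_n$. Then $u_mu_n=u_{\min(m,n)}$ whenever $m\neq n$. For $n\geq 1$ let
\[
a_n=u_n-u_{n-1},\qquad b_n=u_{n+1}-u_{n-2}.
\]
We have $a_nb_n=a_n=b_na_n$, and $a_mb_n=0$ when $|m-n|\geq3$. So $e_c=(a_mb_n)_{m,n\geq1}$ is row- and column-finite. For $N$ large,
\[
(e_c^2)_{mn}=\sum_{k\leq N} a_mb_ka_kb_n=\sum_{k\leq N}a_ma_kb_n=a_mu_Nb_n=a_mb_n .
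\]
Thus $e_c$ is idempotent, and its $(1,1)$ entry is $c$. The block diagonal sum of the $e_c$ over $c\in B_\ep$, padded with zeros, is full.
\end{proof}

By Theorem~\ref{main}(b), each full corner $e\M_\kappa(B)e$ is homogeneously graded equivalent to $B$ and has width at most $\kappa$. Applying Theorem~\ref{main} to two such corners gives the following.

\begin{corollary}\label{allsunital}
Let $A$ and $B$ be any $s$-unital graded rings, and let $\kappa\geq|A_\ep|,|B_\ep|$. Choose any full idempotents $e\in\RCFM_\kappa(A_\ep)$ and $f\in\RCFM_\kappa(B_\ep)$. Then $A$ and $B$ are homogeneously graded equivalent if and only if
\[
\M_\kappa\big(e\M_\kappa(A)e\big)\grcong\M_\kappa\big(f\M_\kappa(B)f\big).
\]
\end{corollary}

\begin{corollary}\label{largest}
An $s$-unital graded ring $B$ is graded stably isomorphic to every full corner over $B$ if and only if it has a partition of unity. Consequently, the rings with a partition of unity form the largest class of $s$-unital graded rings that is closed under full corners and on which homogeneously graded equivalence implies graded stable isomorphism.
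\end{corollary}

\begin{proof}
Every full corner has a partition of unity. If $B$ also has one, Theorem~\ref{main} applies for all large $\kappa$. Conversely, a full corner exists by Proposition~\ref{corners}. If $B$ is stably isomorphic to it, then $B$ has a partition of unity by Lemma~\ref{basic}(2). The second assertion follows from the first and Theorem~\ref{main}.
\end{proof}

\section{Equivalent rings that are not stably isomorphic}

By the previous section, each homogeneously graded equivalence class of $s$-unital rings contains exactly one graded stable isomorphism type of rings with a partition of unity. We now show that every nonzero class contains a proper class of other types.

\begin{theorem}\label{many}
Let $B$ be a nonzero $s$-unital graded ring, and let $\lambda$ be an uncountable regular cardinal. There are $2^\lambda$ $s$-unital graded rings, each homogeneously graded equivalent to $B$, no two of which are stably isomorphic, even as ungraded rings.

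If $B$ is unital, these rings can be chosen of cardinality $\max(\lambda,|B|)$ and as directed unions of graded subrings isomorphic to the rings $\M_n(B)$, $n\in\NN$. In particular, they have local units of degree $\ep$.
\end{theorem}

For unital $B$ with $|B|\leq\lambda$ the count is optimal, since there are at most $2^\lambda$ rings of cardinality $\lambda$ up to isomorphism. We will attach a ring to each set $W$ of ordinals of countable cofinality, and recover $W$, up to a nonstationary set, from any matrix ring over it.

Let $A=B$ if $B$ is unital, and otherwise let $A$ be a full corner over $B$. Then $A\neq0$, and $A$ has a partition of unity $(a_i)$. Let $\Lambda$ be the set of ordinals below $\lambda$ of cofinality $\omega$. For each $\beta\in\Lambda$, fix a cofinal subset $\ell_\beta\subseteq\beta$ of order type $\omega$ consisting of successor ordinals. For $W\subseteq\Lambda$, define a $\lambda\times\lambda$ integer matrix $G$ by
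\[
G_{\beta\alpha}=\begin{cases}1&\text{if }\alpha=\beta,\text{ or if }\beta\in W\text{ and }\alpha\in\ell_\beta,\\ 0&\text{otherwise.}\end{cases}
\]
Let $A_W$ be the graded group $\M_\lambda(A)$ with the product $x\circ y=xGy$.

\begin{lemma}\label{AW}
The ring $A_W$ is a directed union of graded subrings isomorphic to finite matrix rings over $A$. It is $s$-unital and homogeneously graded equivalent to $A$.
\end{lemma}

\begin{proof}
For finite $I\subseteq\lambda$, the principal submatrix $G_I$ is unitriangular, and so is invertible over $\ZZ$. Thus $x\mapsto xG_I$ is a graded isomorphism from the subring $(\M_I(A),\circ)$ onto the usual matrix ring $\M_I(A)$. In particular, $A_W$ is $s$-unital.

Give $\M_{\lambda\sqcup\{*\}}(A)$ the product $(x,y)\mapsto x(G\oplus 1)y$. Its diagonal blocks are $A_W$ and $A$. For all indices $i,j,k$, the product of $aE_{ij}$ and $bE_{jk}$ is $abE_{ik}$. Since $A$ and $A_\ep$ are idempotent, the four blocks form a homogeneous Morita context.
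\end{proof}

Fix any $\kappa$, and let $R_W=\M_\kappa(A_W)$. Its underlying group is $\M_{\kappa\times\lambda}(A)$, and its product is
\[
aE_{r,(j,\beta)}\circ dE_{(k,\alpha),c}=\begin{cases}G_{\beta\alpha}\,ad\,E_{r,c}&\text{if } j=k,\\0&\text{otherwise.}\end{cases}
\]
Say that a subset $C$ of a ring $R$ \emph{splits} $R$ if $R=RC+\{z\in R: zC=0\}$. Say that a subring $D\subseteq A$ is \emph{saturated} if, for each $i$, either $a_i\in D$ or $a_iD=0$. The identity $a=\sum_i aa_i$ shows that a saturated subring splits $A$.

\begin{lemma}\label{split}
Let $D\neq0$ be a saturated subring of $A$, let $\emptyset\neq J\subseteq\kappa$, and let $0<\gamma<\lambda$. Then $C=\M_{J\times\gamma}(D)$ splits $R_W$ if and only if $\gamma\notin W$.
\end{lemma}

\begin{proof}
The group $R_W\circ C$ consists of the matrices with entries in $AD$ that are supported on the columns in $J\times\gamma$.

Suppose $\gamma\notin W$. We must decompose each $z=aE_{r,(j,\beta)}$. If $aD=0$ then $z\circ C=0$, so, as $D$ splits $A$, we may assume $a\in AD$. If $j\notin J$, then $z\circ C=0$. If $j\in J$ and $\beta<\gamma$, then $z\in R_W\circ C$. In the remaining case $j\in J$ and $\beta\geq\gamma$. Put $\Phi=\{\alpha<\gamma:G_{\beta\alpha}=1\}$. If $\beta\notin W$, then $\Phi$ is empty. If $\beta\in W$, then $\beta>\gamma$, so $\Phi=\ell_\beta\cap\gamma$ is finite. Each $\alpha\in\Phi$ is a successor, so row $\alpha$ of $G$ vanishes off the diagonal. Therefore
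\[
z'=\sum_{\alpha\in\Phi}aE_{r,(j,\alpha)}\in R_W\circ C\qquad\text{and}\qquad (z-z')\circ C=0 .
\]

Now suppose $\gamma\in W$. Choose $j\in J$, any index $r$, and elements $a\in A$, $d\in D$ with $ad\neq0$. Put $z=aE_{r,(j,\gamma)}$. Any $z'\in R_W\circ C$ has finitely many nonzero columns $(k,\beta)$, all with $\beta<\gamma$. Choose $\alpha\in\ell_\gamma$ larger than all these $\beta$, and let $c=dE_{(j,\alpha),(j,\alpha)}\in C$. Since $G$ is lower triangular, $z'\circ c=0$. But $z\circ c=adE_{r,(j,\alpha)}\neq0$. So $z-z'$ does not annihilate $C$, and $C$ does not split $R_W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}]
Let $V,W\subseteq\Lambda$, and suppose $\varphi\colon R_V\to R_W$ is a ring isomorphism. We show that $V$ and $W$ agree on a closed unbounded subset of $\lambda$.

By recursion on $\xi<\lambda$, choose increasing chains of nonzero subrings $D_\xi\subseteq A$ and nonempty sets $J_\xi\subseteq\kappa$, all of cardinality less than $\lambda$, together with strictly increasing ordinals $0<\gamma_\xi<\lambda$. Take unions at limit stages. Writing $C_\xi=\M_{J_\xi\times\gamma_\xi}(D_\xi)$, arrange at successor stages that
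\[
\varphi(C_\xi)\cup\varphi^{-1}(C_\xi)\subseteq C_{\xi+1}\qquad\text{and}\qquad \{a_i: a_iD_\xi\neq0\}\subseteq D_{\xi+1}.
\]
This is possible because $\lambda$ is regular and uncountable, each matrix has finitely many nonzero entries, and each element of $A$ is annihilated by almost all $a_i$.

For limit $\xi>0$, the ring $D_\xi$ is saturated and $\varphi(C_\xi)=C_\xi$. So $C_\xi$ splits $R_V$ if and only if it splits $R_W$. By Lemma~\ref{split}, $\gamma_\xi\in V$ if and only if $\gamma_\xi\in W$. These ordinals $\gamma_\xi$ form a closed unbounded set, as required.

The set $\Lambda$ is stationary, that is, it meets every closed unbounded subset of $\lambda$. By Solovay's theorem \cite[Theorem 8.10]{Jech}, every stationary subset of $\lambda$ is a disjoint union of $\lambda$ stationary sets. Taking unions of the pieces of $\Lambda$, we get $2^\lambda$ sets $W$ whose pairwise symmetric differences are stationary. Since $\kappa$ was arbitrary, no two of the corresponding rings $A_W$ are stably isomorphic. Lemma~\ref{AW} supplies the other assertions.
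\end{proof}

\section{The Graded Morita Theorem with arbitrary shifts}

We finish by allowing shifted gradings. For a nonempty set $S\subseteq\Gamma$, let $\M_\kappa(A)[S]$ denote $\M_{S\times\kappa}(A)[\delta]$ with $\delta(s,\alpha)=s$. Writing $\iota$ for the inclusion of a subset in $\Gamma$, we have
\begin{equation}\label{reindex}
\M_\kappa(A)[S]\grcong\M_\kappa\big(\M_S(A)[\iota]\big)\grcong \M_S\big(\M_\kappa(A)\big)[\iota].
\end{equation}

\begin{theorem}\label{shifted}
Let $A$ and $B$ be graded rings, let $S,T\subseteq\Gamma$ be nonempty, and suppose $w(A),w(B),|S|,|T|\leq\kappa$. The following are equivalent.
\begin{enumerate}
\item There is a graded equivalence $\Gr A\to\Gr B$ of type $(S,T)$.
\item There is a graded Morita context $(A,B,X,Y)$ of type $(S,T)$.
\item $\M_\kappa(A)[S]\grcong\M_\kappa(B)[T]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statements (1) and (2) are equivalent by Theorem~\ref{categorical}.

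Assume (2). Let $A'=\M_S(A)[\iota]$ and $B'=\M_T(B)[\iota]$. Let $X'$ and $Y'$ be the finitely supported $S\times T$ matrices over $X$ and $T\times S$ matrices over $Y$, graded by
\[
\deg(xE_{st})=s(\deg x)t^{-1},\qquad \deg(yE_{ts})=t(\deg y)s^{-1}.
\]
These form a graded Morita context. By \eqref{type}, the ideal $X'_\ep Y'_\ep$ of $A'_\ep$ contains $A_\ep E_{ss}$ for every $s\in S$, so it equals $A'_\ep$ by Lemma~\ref{basic}(4). Similarly $Y'_\ep X'_\ep=B'_\ep$. The context is therefore homogeneous, and $w(A'),w(B')\leq\kappa$ by Lemma~\ref{basic}(2). Theorem~\ref{main} and \eqref{reindex} give (3).

Assume (3), and call the common graded ring $R$. Reversing a context reverses its type. So Lemma~\ref{rowcol} and Theorem~\ref{categorical} give graded equivalences $\Gr A\to\Gr R$ and $\Gr R\to\Gr B$, of types $(S,\{\ep\})$ and $(\{\ep\},T)$. Their composite has type $(S,T)$.
\end{proof}

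\begin{corollary}\label{GM}
Let $A$ and $B$ be graded rings with $w(A),w(B),|\Gamma|\leq\kappa$. The following are equivalent.
\begin{itemize}
\item[(GM1)] There is a graded equivalence $\Gr A\to\Gr B$.
\item[(GM2)] $A\grcong e\M_\kappa(B)[\delta]e$ for some $\delta\colon\kappa\to\Gamma$ and some idempotent $e\in\RCFM_\kappa(B)$ whose entries satisfy $e_{kl}\in B_{\delta_k^{-1}\delta_l}$ and generate $B$ as an ideal.
\item[(GM3)] There is a graded Morita context between $A$ and $B$.
\item[(GM4$'$)] $\M_\kappa(A)[\Gamma]\grcong\M_\kappa(B)[\Gamma]$.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem~\ref{shifted} with $S=T=\Gamma$ handles everything except (GM2). Given (GM3), we have $A_\ep=\sum_gX_gY_{g^{-1}}$. So the construction in Lemma~\ref{makeframe} produces $\delta_k\in\Gamma$ and elements $x_k\in X_{\delta_k}$, $y_k\in Y_{\delta_k^{-1}}$ satisfying \eqref{frame}. The formulas in the proof of Theorem~\ref{main}(b) then give (GM2), since $y_kax_l$ has degree $\delta_k^{-1}(\deg a)\delta_l$. Given (GM2), take $X=eC$ and $Y=C'e$ as in that proof, with columns and rows graded as in Lemma~\ref{rowcol}. Then $XY=A$ and $YX=\sum_{k,l}Be_{kl}B=B$, and (GM3) follows.
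\end{proof}

\begin{example}\label{gmfour}
Condition (GM4) of \cite{ART} asks that $\M_\NN(A)\grcong\M_\NN(B)[\delta]$ for some $\delta$, with no shifts on the left. This does not follow from (GM1). Take $\Gamma=\ZZ$, a field $K$, and
\[
A=K[x^2,x^{-2}]\quad(\deg x=1),\qquad B=\M_2(A)[(0,1)].
\]
These are the rings of \cite[Example 3.4]{ART}, and they are graded equivalent by Lemma~\ref{rowcol}. The ring $\M_\NN(A)$ vanishes in odd degrees. But every $\M_\NN(B)[\delta]$ contains $B$ as a graded corner, and $B$ is nonzero in degree $1$. The proof of \cite[Theorem 5.2]{ART} assumes that a full homogeneous idempotent is full in degree zero, which fails here.
\end{example}

Write $A\approx_SB$ if $\M_\kappa(A)[S]\grcong\M_\kappa(B)[S]$ for some $\kappa$. By \eqref{reindex}, the isomorphism then exists for all larger $\kappa$.

\begin{theorem}\label{hierarchy}
For nonempty sets $S,T\subseteq\Gamma$, the following are equivalent.
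\begin{enumerate}
\item $T$ is a union of left translates $gS$ of $S$.
\item $A\approx_SB$ implies $A\approx_TB$ for all graded rings $A$ and $B$.
\item $A\approx_SB$ implies $A\approx_TB$ for all unital graded rings $A$ and $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume $T=\bigcup_{g\in Z}gS$, and let $\kappa\geq|\Gamma|$. The map $(g,s,\alpha)\mapsto gs$ on $Z\times S\times\kappa$ has image $T$, and takes each value exactly $\kappa$ times. Hence $\M_Z(\M_\kappa(A)[S])[\iota]\grcong\M_\kappa(A)[T]$, and likewise for $B$. So (1) implies (2), and (2) clearly implies (3).

Suppose (1) fails. Then some $t\in T$ lies in no translate $gS$ contained in $T$. By the first paragraph, replacing $T$ with $t^{-1}T$ does not change $\approx_T$, so we may assume $t=\ep$. Then $D=\Gamma\setminus T$ meets $s^{-1}S$ for every $s\in S$.

Let $K$ be a field, and let $\Omega=\{0,1\}\sqcup D$, where $0$ and $1$ are new symbols. Write $f_{ij}$ for the matrix units in $\RCFM_\Omega(K)$, and set
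\[
A=K1+\operatorname{span}_K\{f_{ij}: j\neq0\text{ or } i=0\},\qquad e=1-f_{11},\qquad B=eAe .
\]
Grade these unital rings by $\deg 1=\ep$ and $\deg f_{ij}=d_id_j^{-1}$, where $d_0=d_1=\ep$ and $d_g=g^{-1}$ for $g\in D$. Thus $\deg f_{0g}=\deg f_{1g}=g$.

We first show $A\approx_SB$. For $s\in S$, the ideal $\sum_{g\in s^{-1}S}A_geA_{g^{-1}}$ of $A_\ep$ contains $e$, since $\ep\in s^{-1}S$. It also contains $f_{11}=f_{1g}ef_{g1}$, for any $g\in D\cap s^{-1}S$. So it equals $A_\ep$. Moreover, $B_\ep=(eA_\ep)(A_\ep e)$. Hence $(A,B,Ae,eA)$ is a context of type $(S,S)$, and Theorem~\ref{shifted} applies.

To see that $A\not\approx_TB$, let
\[
N_A=\operatorname{span}_K\{f_{0j}:j\neq0\},\qquad N_B=\operatorname{span}_K\{f_{0g}:g\in D\}.
\]
These are nonzero graded ideals of $A$ and $B$ with square zero. We have $A/N_A\cong K\times(K1+\M_{\Omega\setminus\{0\}}(K))$ and $B/N_B\cong K\times(K1+\M_D(K))$. Both quotients are semiprime, and so are their rings of finitely supported matrices. Thus, for every $\kappa$, the largest nilpotent ideals of $R=\M_\kappa(A)[T]$ and $R'=\M_\kappa(B)[T]$ are
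\[
N=\M_\kappa(N_A)[T]\qquad\text{and}\qquad N'=\M_\kappa(N_B)[T].
\]
Since $N_A=f_{01}A$ and each $f_{01}E_{ii}$ has degree $\ep$, we have $N_\ep R=N$. On the other hand, consider a row indexed by $(\ep,\alpha)\in T\times\kappa$. A matrix in $N'_\ep$ has its entry in this row and in column $(t,\beta)$ inside $(N_B)_t$, which is zero because $t\notin D$. So this row vanishes throughout $N'_\ep R'$, and $N'_\ep R'\neq N'$. Therefore $R$ and $R'$ are not graded isomorphic, and (3) fails.
\end{proof}

Comparing $S$ with $\{\ep\}$ and with $\Gamma$, and using Theorem~\ref{main} and Corollary~\ref{GM}, we see that the shifts in (HG4) and (GM4$'$) are forced.

\begin{corollary}
On unital graded rings, $\approx_S$ coincides with homogeneously graded equivalence if and only if $|S|=1$. It coincides with graded equivalence if and only if $S=\Gamma$.
\end{corollary}

\end{document}
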